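# Monotone Equilibrium in Sequential First-Price Auctions with Asymmetric Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sale of $n-1$ identical units to $n$ bidders through a sequence of first-price auctions with announced prices. Each bidder wants one unit, and values are private and independent. For any bounded atomless value distributions whose supports start at zero, we construct a monotone perfect Bayesian equilibrium. With ties broken by priority, every Bayesian Nash equilibrium, pure or mixed, has the same outcome. When values are uniform on different intervals, we obtain the equilibrium in closed form and show that the expected price falls strictly in every round, although bidders are risk neutral and patient.

## 1 Introduction

When identical units are auctioned one at a time, each price tells the remaining bidders something about one another. Weber (1983) and Milgrom and Weber (2000) solved this game for bidders who draw their values from a common distribution. Such bidders remain symmetric after every announcement, and with independent private values the price is a martingale.

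If the distributions differ, every possible price leads to a different asymmetric continuation game, and a bidder's incentives depend on all of these games. To our knowledge, it has been open whether an equilibrium exists, whether it is unique, and how prices move, even with three bidders and two units. We answer the first two questions for any number of rounds when there is one more bidder than there are units. We answer the third for uniform distributions.

**Top bid function.** With monotone strategies, beliefs are truncations of the priors. We show that the first-order conditions involve each continuation game only through its highest equilibrium bid. They then decouple into a system of differential equations, and solving that system gives the highest bid of the game with one more round (Proposition 1).

**Existence and uniqueness.** This recursion yields a perfect Bayesian equilibrium in pure monotone strategies (Theorem 1). It needs no densities, no common upper endpoint and no public randomization. Its outcome is the only Bayesian Nash equilibrium outcome (Theorem 2). For uniqueness, monotonicity has to be derived, and the sorting condition is only weak: a bidder who is sure to win later gains no extra chance of a unit by winning now. We show that the condition is strict for every value below the top of the support of the public belief, and that this is enough.

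**Declining prices.** If values are uniform on intervals $[0,\omega_i]$, prices form a supermartingale. The expected price falls strictly from each round to the next unless all $\omega_i$ are equal (Theorem 3). Asymmetry alone can therefore produce the declining prices documented by Ashenfelter (1989).

### 1.1 Related literature

For a single asymmetric first-price auction, existence is due to Lebrun (1999), Maskin and Riley (2000), Athey (2001), and Reny and Zamir (2004). Uniqueness is studied by Maskin and Riley (2003) and Lebrun (2006). We borrow from this work the technique of comparing inverse bid functions downward from the top bid, and Lemma 4 is a sliding argument of the kind used by Lebrun (2006). Our existence proof is a version of Perron's method. Our monotonicity proof adapts the monotone selection argument of Milgrom and Shannon (1994). The closed form in Section 5 extends the two-bidder solution of Griesmer, Levitan, and Shubik (1967).

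The closest work on sequential sales treats particular two-round games. Syrgkanis and Tardos (2012) analyze an example with three bidders and uniform values. The preprint "Should the Set-aside Auction Come First?" (2026) proves existence and on-path uniqueness of a regular equilibrium when bidders share one distribution but differ in eligibility. Mensch (2020) gives general existence results for monotone equilibria of dynamic games with finite actions. Pieroth, Kohring, and Bichler (2023) compute equilibria of sequential auctions numerically. We allow bidder-specific distributions, continuous bids and any number of rounds.

Declining prices have been attributed to attitudes toward risk (McAfee and Vincent (1993), Mezzetti (2011)) and to multi-unit demand under complete information (Gale and Stegeman (2001); see also Narayan, Prebet, and Vetta (2019)). Lebrun (2024) obtains them from inefficient equilibria of the symmetric sequential second-price auction. In our model they arise with risk neutrality and unit demand, in the unique equilibrium.

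## 2 Sequential auction

There are $n\ge2$ bidders and $n-1$ identical units. Bidder $i$ privately knows her value $v_i$, and values are independent with distributions $F_i$. Her payoff is $v_i-p$ if she obtains a unit at price $p$, and zero otherwise. One unit is sold in each round, as follows.

- **S1.** Every remaining bidder submits a sealed bid in $\mathbb R_+$.
- **S2.** The highest bidder receives a unit, pays her bid and leaves. A tie goes to the bidder with the highest index.
- **S3.** The winner and the price are announced. Losing bids are not disclosed.

**Assumption A.** Each $F_i$ is continuous, $F_i(0)=0$, $F_i(1)=1$, and $F_i(v)>0$ for all $v>0$.

The upper bound of one is a normalization. Supports may have gaps and different upper endpoints.

A strategy assigns a distribution of bids to a bidder's value, her past bids and the past announcements. In a *Bayesian Nash equilibrium*, each strategy maximizes its owner's ex ante payoff. A *perfect Bayesian equilibrium* also specifies beliefs after each public history, derived by Bayes' rule where it applies, and requires optimality for every value after every history.

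Let $\varphi_i(s):=\min\{v:F_i(v)\ge s\}$ for $s\in(0,1]$. This function is strictly increasing and left-continuous, and $\varphi_i(s)\le v$ if and only if $s\le F_i(v)$.

A *state* is a pair $(S,z)$, where $S$ is a nonempty set of bidders and $z\in(0,1]^S$. It describes the game in which the bidders in $S$ compete for $|S|-1$ units and $v_i$ is conditioned on $F_i(v_i)\le z_i$. We call $\varphi_i(z_i)$ the *top value* of bidder $i$. The truncated distributions again satisfy Assumption A. We write $m:=|S|$. Inequalities between vectors are coordinatewise, and $\ll$ means strict inequality in every coordinate.

Proofs that do not follow their statements are in the appendix.

## 3 Monotone equilibrium

### 3.1 Top bid function

We define a number $\eta_S(z)$ by induction on $m$. It will be the highest bid at $(S,z)$. A bidder who is left alone receives nothing, so it is as if a unit cost her own value. Accordingly, set
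$$\eta_{\{i\}}(z):=\varphi_i(z_i).$$

To motivate the inductive step, let $q_j(b)$ be the quantile of bidder $j$ that bids $b$. Consider the type of bidder $i$ who bids $b$. If she narrowly loses to $j$, she has her top value in the next state, where a unit costs her $\eta_{S\setminus j}(q(b))$. (Here and below, coordinate $j$ is dropped from the argument.) Her first-order condition is
$$\sum_{j\ne i}\frac{q_j'(b)}{q_j(b)}\big[\eta_{S\setminus j}(q(b))-b\big]=1. \tag{1}$$
The $j$th term does not depend on $i$. If (1) holds for all $i$, every term therefore equals $1/(m-1)$. Define
$$h_j(z,b):=\frac{1}{(m-1)\,[\eta_{S\setminus j}(z)-b]},$$
with $h_j:=\infty$ when the bracket is not positive.

**Definition 1.** Let $m\ge2$. A *bid path* at $(S,z)$ with top $\ell>0$ is a nondecreasing function $q:(0,\ell]\to(0,1]^S$ such that
$$q_j(b)=z_j\exp\Big(-\int_b^\ell h_j(q(p),p)\,dp\Big)\quad\text{for all }j\text{ and }b. \tag{2}$$
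It is *proper* if $\prod_jq_j(0+)=0$.

**Proposition 1.** *Every state with $m\ge2$ has exactly one proper bid path $q$. Let $\eta_S(z)$ denote its top. Then:*

1. *$\eta_S$ is continuous and strictly increasing in each coordinate, and $0<\eta_S(z)<\min_i\varphi_i(z_i)$.*
2. *$q$ is strictly increasing, locally Lipschitz and continuous in $z$.*
3. *At least two coordinates of $q(0+)$ are zero.*

### 3.2 Existence

**Definition 2.** At a state $(S,z)$ with $m\ge2$, let $q$ be the proper bid path. Set $q(0):=q(0+)$, and $q(b):=z$ for $b>\eta_S(z)$. Bidder $i$ with value $v$ bids
$$\beta_i(v):=\min\{b\ge0: q_i(b)\ge\min\{F_i(v),z_i\}\}.$$
If $j$ wins at a price $p>0$, the next state is $(S\setminus j,q(p))$. If she wins at price zero, coordinate $i$ becomes $q_i(0)$ when this is positive and stays at $z_i$ otherwise. Play starts at $z=(1,\dots,1)$, and beliefs are those described by the state.

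Let $v-e_i(v;S,z)$ be the highest payoff that bidder $i$ with value $v\in[0,1]$ can obtain at $(S,z)$ when her rivals follow Definition 2. We call $e_i$ her *cost*. In particular, $e_i(v;\{i\},z)=v$.

**Lemma 1.** *The cost $e_i(v;S,z)$ is concave, nondecreasing and 1-Lipschitz in $v$. It is strictly increasing on $[0,\varphi_i(z_i)]$ and equals $\eta_S(z)$ at $v=\varphi_i(z_i)$. If $m\ge2$, it is constant on $[\varphi_i(z_i),1]$.*

**Theorem 1 (Existence).** *Under Assumption A, Definition 2 gives a perfect Bayesian equilibrium. This is true under any tie-breaking rule.*

**Proof of Lemma 1 and Theorem 1.** Beliefs follow Bayes' rule by construction. We prove Lemma 1, the optimality of the strategies and the continuity of $e_i$ in $z$ by induction on $m$. The case $m=1$ is immediate.

Let $m\ge2$, $\eta:=\eta_S(z)$ and $G_{-i}(b):=\prod_{k\ne i}q_k(b)/z_k$. Proposition 1 implies that $G_{-i}$ is continuous with $G_{-i}(0)=0$. Whatever $i$ bids, she therefore ties for the highest bid, or sees a price of zero, with probability zero.

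If she bids $b\le\eta$ and continues optimally, her cost is
$$c_i(v,b)=b\,G_{-i}(b)+\sum_{j\ne i}\int_b^\eta e_i(v;S\setminus j,q(p))\,G_{-i}(p)\,h_j(q(p),p)\,dp. \tag{3}$$
Bids above $\eta$ are worse than $\eta$. By (1), for almost every $b$,
$$\frac{\partial c_i}{\partial b}=G_{-i}(b)\sum_{j\ne i}h_j(q(b),b)\big[\eta_{S\setminus j}(q(b))-e_i(v;S\setminus j,q(b))\big].$$
By the induction hypothesis, every bracket is nonpositive when $q_i(b)\le F_i(v)$ and positive when $q_i(b)>F_i(v)$. Hence $\beta_i(v)$ is optimal. Continuity in $z$ follows from (3) and Proposition 1.

The payoff $v-e_i$ is a supremum of affine functions of $v$ with slopes in $[0,1]$, which gives the first sentence of Lemma 1. A value $v\ge\varphi_i(z_i)$ bids $\eta$ and wins for sure, so its cost is $\eta$. A lower value strictly prefers a lower bid, so its cost is below $\eta$. Concavity then makes $e_i$ strictly increasing on $[0,\varphi_i(z_i)]$. ∎

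## 4 Unique equilibrium

**Theorem 2 (Uniqueness).** *Under Assumption A, in every Bayesian Nash equilibrium the bids in all rounds are almost surely those of Definition 2.*

The theorem imposes no monotonicity, purity, differentiability or restriction on beliefs off the path. The main step is to show that equilibrium bids are monotone.

Suppose that a value $v$ bids $b$, while a higher value $v'$ bids $b'<b$. After any price between $b'$ and $b$, the public belief about this bidder includes $v'$. By Lemma 1, her continuation cost is then strictly higher with value $v'$ than with value $v$. So $v'$ has strictly more to gain from the higher bid, which is a contradiction. Because posteriors are not known to be truncations until this step is complete, the induction must cover distributions with gaps. Assumption A allows for them.

Theorem 2 also settles when the sale is efficient, that is, when the bidder who ends without a unit almost surely has the lowest value.

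**Corollary 1.** *The equilibrium allocation is efficient if and only if $F_1=\dots=F_n$.*

## 5 Declining prices

Now let $F_i$ be uniform on $[0,\omega_i]$. At a state $(S,z)$, bidder $i$'s value is uniform on $[0,a_i]$, where $a_i:=\omega_iz_i$.

**Proposition 2.** *With uniform values, $\eta:=\eta_S(z)$ satisfies $1/\eta=\sum_{i\in S}1/a_i$. For $m\ge2$, the value of bidder $i$ that bids $b\in(0,\eta]$ is $b/r_i(b)$, where*
$$r_i(b):=\frac1m+\Big(\frac{\eta}{a_i}-\frac1m\Big)\Big(\frac b\eta\Big)^{m/(m-1)}.$$

Let $p_t$ be the price in round $t$.

**Theorem 3 (Declining prices).** *Let $n\ge3$, and let values be uniform on $[0,\omega_i]$. Then $\mathbb E[p_{t+1}\mid p_1,\dots,p_t]\le p_t$ for $t\le n-2$. If the $\omega_i$ are not all equal, then*
$$\mathbb E[p_1]>\mathbb E[p_2]>\dots>\mathbb E[p_{n-1}].$$

**Example 1.** Let $n=3$ and $\omega=(1,1,\tfrac12)$. The top bid in the first round is $1/4$. A bid $b$ is made by a strong bidder with value $3b/(1-2b^{3/2})$, and by the weak bidder with value $3b/(1+4b^{3/2})$.

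Consider $p_1=1/4$. With probability $1/7$ the winner is the weak bidder, and the expected second price is $1/3$. With probability $6/7$ the winner is strong, and the expected second price is about $0.2295$. On average the price falls from $0.25$ to about $0.244$.

## 6 Concluding remarks

With one more bidder than units, the asymmetric sequential first-price auction has a unique equilibrium outcome. It is monotone and can be computed from the recursion (2). For uniform values, any asymmetry makes expected prices decline.

Three questions remain. First, we do not cover two or more excess bidders. The last round then has at least three participants, and the top value of a weak bidder need not make the top bid (Lebrun (2006)). The terms in (1) then depend on $i$, and the system no longer decouples. Second, our proof of uniqueness uses priority tie-breaking, which keeps posteriors independent after a tie. Third, Theorem 3 concerns uniform distributions, and we make no claim about the price trend for others.

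# Appendix

## A Proof of Proposition 1

Fix $(S,z)$ with $m\ge2$. By induction, each $\eta_{S\setminus j}$ is positive, strictly increasing in each coordinate, and at most $\varphi_i(z_i)$ for every $i\in S\setminus j$. It is continuous if $m\ge3$ and has countably many discontinuities if $m=2$. Thus $h_j(z,b)\ge1/(m-1)$, and $h_j$ is nonincreasing in $z$ and nondecreasing in $b$.

A *subpath* with top $\ell$ is a nondecreasing $q:(0,\ell]\to(0,1]^S$ such that $q(\ell)\le z$ and, for all $j$,
$$\log q_j(b')-\log q_j(b)\ge\int_b^{b'}h_j(q(p),p)\,dp\qquad(0<b<b'\le\ell). \tag{A1}$$
Every bid path is a subpath. For small $\ell$, so is $q(b)=2^{b/\ell-1}z$. Write $x_j(b):=\eta_{S\setminus j}(q(b))-b$.

**Lemma 2.** *If a nondecreasing $q:(0,\ell]\to(0,1]^S$ satisfies (A1) for some $j$, then $x_j(b)\ge\frac b2\,q_j(b/2)^{m-1}$ for all $b$. If $q$ is a subpath, then $q_j(b)\ge F_j(b)$ for all $j$.*

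**Proof.** Let $x:=\max\{x_j(b),0\}$. For $p<b$ we have $x_j(p)\le x+b-p$. Applying (A1) on $[b/2,b]$ gives
$$-(m-1)\log q_j(b/2)\ge\log\big(1+b/(2x)\big),$$
which implies the first claim. For the second, take $k\ne j$ and note that $\varphi_j(q_j(b))\ge\eta_{S\setminus k}(q(b))>b$. ∎

So for each $a>0$, the hazards $h_j$ along any subpath are bounded on $[a,\ell]$ by a constant that depends only on $a$. In particular, bid paths are locally Lipschitz.

Lemma 2 also gives *compactness*. Take bid paths whose states converge to $z$ and whose tops converge to $\ell>0$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly. The limit $q$ is strictly increasing because $h_j\ge1/(m-1)$, so $\eta_{S\setminus j}$ is continuous at $q(p)$ for almost every $p$. By dominated convergence, $q$ is a bid path at $z$ with top $\ell$.

**Lemma 3.** *Any two subpaths $q^1,q^2$ with top $\ell$ lie weakly below a common bid path at $z$ with top $\ell$.*

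**Proof.** Let $\Phi q$ be the right-hand side of (2). The operator $\Phi$ is order preserving, and $\Phi q\ge q$ for every subpath. Hence $q^0:=\max\{q^1,q^2\}$ satisfies $\Phi q^0\ge q^0$. The iterates $\Phi^rq^0$ increase to a limit that is strictly increasing in $b$. As above, dominated convergence shows that the limit satisfies (2). ∎

**Lemma 4.** *Let $q$ be a subpath and $\tilde q$ a bid path, possibly at different $z$. If $q(b_0+d)\ll\tilde q(b_0)$ for some $b_0,d>0$, then $\tilde q$ is not proper.*

**Proof.** Let $g_j(b):=\log\tilde q_j(b)-\log q_j(b+d)$. Suppose that all $g_j$ are positive on $(b,b_0]$. On this interval $h_j(q(p+d),p+d)\ge h_j(\tilde q(p),p)$, so $g_j(b)\ge g_j(b_0)>0$ for every $j$. Positivity extends to the left of $b$, because $\tilde q$ is continuous and $q$ is nondecreasing. It therefore holds on all of $(0,b_0]$, and $\tilde q(0+)\ge q(d)\gg0$. ∎

**Lemma 5.** *If a bid path with top $\ell$ is not proper, there is a subpath with top greater than $\ell$.*

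**Proof.** Set $q(0):=q(0+)\gg0$. By Lemma 2 and $\eta_{S\setminus j}(q(0))>0$, there is $\kappa>0$ such that all $x_j\ge\kappa$ on $[0,\ell]$. Define
$$\delta(b):=\varepsilon\prod_kq_k(b)^{-(m-1)},\qquad\text{so that}\qquad\delta'=-(m-1)\,\delta\sum_kh_k.$$
For small $\varepsilon>0$ we have $\delta<\kappa$ and $|\delta'|<1/2$. Set $\tilde q(b+\delta(b)):=q(b)$ for $b\in[0,\ell]$. Almost everywhere,
$$(m-1)(x_j-\delta)h_j=1-(m-1)\delta h_j\ge1+\delta'.$$
By a change of variables, $\tilde q$ satisfies (A1) on $[\delta(0),\ell+\delta(\ell)]$. On $(0,\delta(0)]$, set $\tilde q(b):=2^{b/\delta(0)-1}q(0)$. This piece also satisfies (A1) when $\varepsilon$ is small. ∎

**Existence.** Let $\eta\in(0,1]$ be the supremum of the tops of subpaths. By Lemma 3 and compactness, there is a bid path $q$ with top $\eta$. By Lemma 5, every bid path with this top is proper.

Conversely, suppose a bid path $\tilde q$ has top $\ell<\eta$. Then $q(\ell+d)\ll z=\tilde q(\ell)$ for $d=(\eta-\ell)/2$, so $\tilde q$ is not proper by Lemma 4. The proper bid paths are thus exactly those with top $\eta$. Set $\eta_S(z):=\eta$, which is nondecreasing in $z$ by construction.

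**Uniqueness and strict monotonicity.** Suppose that $z\le z'$ and $\eta_S(z)=\eta_S(z')$. Let $q$ and $q'$ be proper bid paths at $z$ and $z'$. Lemma 3 gives a bid path $\tilde q\ge\max\{q,q'\}$ at $z'$ with the same top, and $\tilde q$ is proper.

Each difference $\log\tilde q_j-\log q_j$ is nonnegative and, by (2), nonincreasing in $b$. Suppose that the difference for $k$ is positive at $b_1$. Below $b_1$ we then have $h_j(\tilde q(p),p)<h_j(q(p),p)$ for all $j\ne k$. So $q(b_0)\ll\tilde q(b_0)$ for $b_0<b_1$. By continuity, $q(b_0+d)\ll\tilde q(b_0)$ for small $d>0$, which contradicts Lemma 4.

Hence $\tilde q=q$ and $z=z'$. By symmetry, $\tilde q=q'$ as well. This proves that the proper bid path is unique and that $\eta_S$ is strictly increasing.

**Remaining claims.** The restriction of $q$ to $(0,b]$ is a proper bid path at $q(b)$, so $\eta_S(q(b))=b$. Since $h_j\ge1/(m-1)$, we have $q(\eta-(m-1)\varepsilon)\le e^{-\varepsilon}z$, and therefore
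$$\eta_S(e^{-\varepsilon}z)\ge\eta_S(z)-(m-1)\varepsilon.$$
Together with monotonicity, this makes $\eta_S$ continuous. Compactness and uniqueness then make $q$ continuous in $z$. Lemma 2 gives $\eta_S(z)<\eta_{S\setminus j}(z)\le\varphi_i(z_i)$ for $i\ne j$.

Finally, suppose that only coordinate $k$ of $q(0+)$ is zero. Then $\eta_{S\setminus k}(q(0+))>0$, so $h_k$ is bounded near zero and $q_k(0+)>0$. This is a contradiction. ∎

## B Proof of Theorem 2

We prove two statements by induction on the number $m$ of bidders, for all priors that satisfy Assumption A and every Bayesian Nash equilibrium.

- **(a)** Bids are almost surely those of Definition 2.
- **(b)** Against her rivals' strategies, the highest payoff of bidder $i$ with any value $v\in[0,1]$ is $v-e_i(v;S,\mathbf 1)$.

Both are trivial for $m=1$. Let $m\ge2$. Write $b_i$ for the first bid of bidder $i$, $G_i$ for its distribution function, and $K_i$ for its support. Let $G_{-i}:=\prod_{k\ne i}G_k$ and $\ell:=\max\bigcup_iK_i$.

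### B.1 Low bids

A bid above one's value that wins with positive probability is not optimal. It is better to bid zero, to continue as before when the original bid would have lost, and otherwise to keep bidding zero.

Suppose that $b_0:=\max_i\min K_i>0$, and let $I$ be the set of bidders who attain this maximum. Every bid above $b_0$ wins with positive probability. So members of $I$ with values below $b_0$ bid exactly $b_0$. The member with the highest index then wins at $b_0$ with positive probability, a contradiction. Hence $G_i(b)>0$ for all $b>0$, and $b_i\le v_i$ almost surely.

Next, $\prod_iG_i(0)=0$. Otherwise, for some $i$ there is positive probability that all first bids are zero and $i$ ends the game without a unit. Let her replace a first bid of zero by $\varepsilon$. She gains her value on this event, and her other losses vanish as $\varepsilon\to0$. This is a contradiction. Thus $0<\ell\le1$.

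### B.2 Costs

An *announcement* is a pair $(j,p)$ of a winner and a price $p>0$. The bid of $k$ loses to it with probability $G_k^j(p)$, which equals $G_k(p)$ if $k<j$ and $G_k(p-)$ if $k>j$.

After almost every announcement, the losers' values are independent. Their posteriors satisfy Assumption A, because $v_k<p$ implies $b_k<p$. Continuation play is a Bayesian Nash equilibrium for these posteriors, with past bids acting as private randomization. Otherwise, a measurable selection of improvements would raise someone's ex ante payoff. By (b), bidder $i$ has a continuation cost $e_i^j(v,p)$ with the properties in Lemma 1.

From the viewpoint of $i$, the best rival bid is distributed on announcements with $j\ne i$ according to
$$\nu_i(j,dp):=\prod_{k\ne i,j}G_k^j(p)\,dG_j(p).$$
The equilibrium law of these announcements has the positive density $G_i^j(p)$ with respect to $\nu_i$. So the preceding paragraph applies $\nu_i$-almost everywhere.

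Let $W_i(b)$ be the set of announcements that her bid $b$ beats. Integration by parts shows that her gain from raising $b$ to $b'$ is
$$\Gamma_i(v;b,b')=\int_{W_i(b')\setminus W_i(b)}\big[e_i^j(v,p)-p\big]\,d\nu_i-\int_b^{b'}G_{-i}(p)\,dp. \tag{A2}$$
This holds for $b>0$. It also holds for $b=0$ if $G_i(0)>0$, since then $G_{-i}(0)=0$.

### B.3 Monotonicity

Let $t_i(b)$ be the essential supremum of $v_i$ on the event $\{b_i\le b\}$. Almost surely $v_i\le t_i(b_i)$, as one checks using rational bounds and the countably many jumps of $t_i$. Call $(v,b)$ an *equilibrium pair* if it lies in a fixed probability-one set on which $b$ is optimal for $v$ and $b\le v\le t_i(b)$.

Suppose that $(v,b)$ and $(v',b')$ are equilibrium pairs with $v<v'$ and $b>b'$. Then
$$\Gamma_i(v;b',b)\ge0\ge\Gamma_i(v';b',b).$$
After an announcement in $W_i(b)\setminus W_i(b')$, the posterior about $i$ has top value at least $t_i(b')\ge v'$. Lemma 1 gives $e_i^j(v',p)>e_i^j(v,p)$. By (A2), this set of announcements must be $\nu_i$-null. But then $\Gamma_i(v;b',b)<0$, a contradiction.

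So bids are nondecreasing in values, $t_i(b)=\varphi_i(G_i(b))$, and the state after $(j,p)$ is $(S\setminus j,G^j(p))$. Define
$$x_j(p):=\eta_{S\setminus j}(G^j(p))-p.$$
By Lemma 1, the bracket in (A2) satisfies
$$\big|e_i^j(v,p)-p-x_j(p)\big|\le\big|v-\varphi_i(G_i^j(p))\big|. \tag{A3}$$
If $m\ge3$, the bracket is also at most $x_j(p)$ for every $v$.

### B.4 Supports

We claim that at least two bidders put mass on every open interval in $(0,\ell)$.

If only one bidder does, (A2) shows that none of her bids there is optimal. If none does, extend the interval upward to the first point $a$ of some support. If there are atoms at $a$, take the lowest-indexed bidder with such an atom. By (A2), she gains by lowering the bid $a$ into the interval. If there are no atoms at $a$, take any $i$ with $a\in K_i$. Her bids near $a$ can be lowered profitably in the same way. This proves the claim.

Hence $A(p):=\{i:p\in K_i\}$ has at least two members for each $p\in(0,\ell)$. Moreover, at least two bidders have mass arbitrarily close to $p$ from the right. The same holds from the left, including at $p=\ell$.

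### B.5 First-order conditions

Let $\lambda$ be the sum of Lebesgue measure and the measures $dG_j$ on $(0,\ell)$. Define
$$w:=\frac{dp}{d\lambda},\qquad X_j:=\frac{x_j}{G_j}\,\frac{dG_j}{d\lambda}.$$
Take a point $p$ that is not an atom of $\lambda$, and let $i\in A(p)$. Excluding countably many points, $t_i$ is continuous at $p$ and $K_i$ accumulates at $p$ from both sides. So there are equilibrium pairs $(v,b)$ and $(v',b')$ with $b<p<b'$, such that $b,b'\to p$ and $v,v'\to t_i(p)$. They satisfy
$$\Gamma_i(v;b,b')\le0\le\Gamma_i(v';b,b').$$

Divide by $\lambda([b,b'])$ and apply Lebesgue's differentiation theorem for measures on the line. At $\lambda$-almost every such $p$, the atoms of $\lambda$ have density zero. By (A2) and (A3), both ratios then converge to $G_{-i}\big(\sum_{j\ne i}X_j-w\big)$, which must be zero.

This holds for every $i\in A(p)$, while $X_j=0$ for $j\notin A(p)$. Therefore, $\lambda$-almost everywhere off the atoms,
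$$X_j=\frac{w}{|A(p)|-1}\qquad\text{for all }j\in A(p). \tag{A4}$$

### B.6 Total effect of atoms

For $p\in(0,\ell)$, let
$$Y_j:=x_j(p)\,[G_j(p)-G_j(p-)]\prod_{k\ne j}G_k^j(p).$$
Then $x_j(p)\,\nu_i(\{(j,p)\})$ equals $Y_j/G_i(p-)$ for $j<i$, and $Y_j/G_i(p)$ for $j>i$. We claim that
$$\sum_jY_j\ge0. \tag{A5}$$

If $m=2$, both bidders have mass just below $p$, and bids do not exceed values. So $\varphi_i(G_i(p-))\ge p$ for both, and each $x_j(p)\ge0$.

Let $m\ge3$, so that the bracket in (A2) is at most $x_j$. Three comparisons apply.

1. If $i$ has an atom at $p$, she does not gain by bidding just below $p$. Hence $\sum_{j<i}Y_j\ge0$.
2. If $i$ has mass arbitrarily close to $p$ from the right, those types do not gain by bidding $p$. Hence $\sum_{j>i}Y_j\ge0$.
3. If the bidder in item 2 has no atom at $p$, the comparison with bids just below $p$ gives (A5) directly.

By B.4, at least two bidders are covered by item 2. Unless item 3 applies, both have atoms at $p$. Let $i$ be the lower-indexed one, and let $i'$ be the next bidder above $i$ with an atom at $p$. Then
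$$\sum_jY_j=\sum_{j<i'}Y_j+\sum_{j>i}Y_j\ge0.$$

### B.7 No gaps and no atoms

We show that $K_i=[0,\ell]$ and that $i$ has no atom in $(0,\ell]$. We proceed downward from the highest index, so assume that no bidder above $i$ has an atom in $(0,\ell]$.

Suppose that $(a,a')$ is a component of $(0,\ell)\setminus K_i$, and fix $b'\in(a,a')$ that is not an atom. Bidder $i$ has equilibrium pairs $(v,b)\to(t_i(a),a)$ with $b\le a$. If she has an atom at $a$, we take $b=a$, and this bid already beats all atoms at $a$. If she has none, raising her bid also passes the atoms at $a$, whose limiting contribution to (A2) is nonnegative by (A5).

On $(a,b')$, her top value is constantly $t_i(a)$. The atoms there contribute a nonnegative amount by (A5). By (A4), the remaining terms contribute
$$\int_{(a,b')}G_{-i}\Big(\sum_jX_j-w\Big)d\lambda\ \ge\ \frac1{m-1}\int_a^{b'}G_{-i}(p)\,dp>0,$$
where the first integral excludes the atoms. So $\Gamma_i(v;b,b')$ is eventually positive, a contradiction. Hence $K_i=[0,\ell]$.

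Now (A4) gives $x_iG_i'/G_i\ge1/(m-1)$ Lebesgue-almost everywhere, so $G$ satisfies (A1) for coordinate $i$. No higher-indexed bidder has an atom, so $G^i(p)$ agrees with $G(p)$ on $S\setminus i$. Lemma 2 therefore yields $x_i(p)>0$ for every $p\in(0,\ell]$.

Suppose that $i$ has an atom at $p\in(0,\ell]$. Let $k$ be the highest-indexed other bidder with an atom at $p$. If there is none, let $k$ be a rival with mass arbitrarily close to $p$ from the left. Bidder $k$ has equilibrium pairs $(v,b)\to(t_k(p),p)$, with $b=p$ in the first case and $b<p$ in the second. By (A2) and (A3), her gain from bidding just above $p$ tends to $x_i(p)\,\nu_k(\{(i,p)\})>0$. This is a contradiction.

### B.8 Conclusion

We now have $A(p)=S$ and $x_j(p)>0$ throughout $(0,\ell)$, and there are no positive atoms. Equation (A4) excludes a singular part of $G_j$ and gives $G_j'/G_j=h_j(G(p),p)$ almost everywhere. So $G$ is a bid path at $z=\mathbf 1$, and it is proper by B.1.

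By Proposition 1, $G$ is the path in Definition 2. Monotonicity gives $b_i=\beta_i(v_i)$ almost surely, and the induction hypothesis covers the later rounds. This proves (a). The cost of every first bid is now given by (3), which proves (b). ∎

## C Proof of Corollary 1

If the priors are equal, uniqueness in Proposition 1 makes the proper bid path symmetric at every symmetric state. The highest remaining value then wins each round.

Conversely, suppose that the allocation is efficient, and fix bidders $i\ne j$. With positive probability, the others win the earlier rounds at prices arbitrarily close to the top bids. So the last round is efficient at states $(\{i,j\},z)$ with $z$ arbitrarily close to $(1,1)$.

At such a state, efficiency gives $\varphi_i(q_i(b))\ge\varphi_j(q_j(b'))$ whenever $b'<b$, and likewise with $i$ and $j$ exchanged. By left-continuity, $\varphi_i(q_i(b))=\varphi_j(q_j(b))$. Hence $h_i=h_j$ and $q_i/z_i=q_j/z_j$, so the two truncated distributions coincide. Letting $z\to(1,1)$ gives $F_i=F_j$. ∎

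## D Proof of Proposition 2

The formula for $\eta$ holds when $m=1$. For $m\ge2$, define $\eta$ and $r_j$ as in the statement, and let $q_j(b):=b/(\omega_jr_j(b))$. Then $r_j>0$, $\sum_jr_j=1$, $q(\eta)=z$ and $q(0+)=0$. By induction, $\eta_{S\setminus j}(q(b))=b/(1-r_j)$. Since $b\,r_j'=(mr_j-1)/(m-1)$,
$$\frac{q_j'}{q_j}=\frac{1-r_j}{(m-1)\,b\,r_j}=h_j(q(b),b). \tag{A6}$$
So $q$ is the proper bid path. ∎

## E Proof of Theorem 3

Fix a state with $m\ge3$ and a price $p$. Write $k:=m-1$, $r_j:=r_j(p)$ and $R:=\sum_j1/r_j$. By (A6), the winner is $j$ with conditional probability $(1/r_j-1)/(R-m)$.

If $j$ wins, the next top bid is $p/(1-r_j)$. Let $\rho_i:=r_i/(1-r_j)$ for $i\ne j$. By Proposition 2, the next price is at most $\theta p/(1-r_j)$ with probability
$$\prod_{i\ne j}\frac{\theta\rho_i}{u\rho_i+(1-u)/k},\qquad u:=\theta^{k/(k-1)}.$$
Let $D_j$ be the integral of this expression over $\theta\in[0,1]$. The expected next price after $(j,p)$ is $p(1-D_j)/(1-r_j)$. Averaging over $j$ gives
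$$p\cdot\frac{R-\sum_jD_j/r_j}{R-m}.$$
It therefore suffices to prove that
$$\sum_jD_j/r_j\ge m, \tag{A7}$$
with strict inequality unless all $r_j$ are equal.

**A lower bound on $D_j$.** Let $\alpha:=(k-1)/k$. The substitution $u=1/(1+s)$ gives
$$D_j=\alpha\int_0^\infty(1+s)^{-\alpha}\prod_{i\ne j}\Big(1+\frac s{k\rho_i}\Big)^{-1}ds.$$
Let $\gamma:=k(k+\alpha)=m^2-m-1$, and
$$B_j:=\frac1\gamma\Big(k-1+\sum_{i\ne j}\frac1{\rho_i}\Big)=\frac{k-1+(1-r_j)(R-1/r_j)}{\gamma}.$$
By the weighted arithmetic–geometric mean inequality, the integrand is at least $(1+sB_j)^{-(k+\alpha)}$. Hence
$$D_j\ge\frac{\alpha}{(k+\alpha-1)B_j}=\frac1{mB_j}.$$

**Summing over $j$.** Let $\pi_j:=1/(r_jR)$, so that $\sum_j\pi_j=1$. Write $m\pi_j=1+\varepsilon_j$ and $V:=\sum_j\varepsilon_j^2$. Direct expansion gives
$$\gamma\sum_j\pi_jB_j=R\Big(1-\sum_j\pi_j^2\Big)-1=\frac{R(\gamma+1-V)}{m^2}-1.$$
By Jensen's inequality,
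$$\sum_j\frac{D_j}{r_j}\ge\frac Rm\sum_j\frac{\pi_j}{B_j}\ge\frac{R}{m\sum_j\pi_jB_j}.$$
The right-hand side is at least $m$ if and only if
$$V\ge1-m^2/R, \tag{A8}$$
and it exceeds $m$ if (A8) is strict.

Since $\sum_jr_j=1$ and $\sum_j\varepsilon_j=0$, we have $R=\sum_j1/\pi_j=m(m+T)$, where $T:=\sum_j\varepsilon_j^2/(1+\varepsilon_j)$. If all $r_j$ are equal, both sides of (A8) are zero. Otherwise, let $\mu:=-\min_j\varepsilon_j\in(0,1)$. Then $T\le V/(1-\mu)$ and $V\ge\mu^2$, so
$$1-\frac{m^2}R=\frac T{m+T}\le\frac V{m(1-\mu)+V}<V.$$
The last step uses $m(1-\mu)+\mu^2-1=(1-\mu)(m-1-\mu)>0$. This proves (A7), and with it the supermartingale property.

Finally, suppose that $\omega_i\ne\omega_j$. By Proposition 2, these two bidders have different top values, and $r_i(p)\ne r_j(p)$ for $p>0$, as long as both remain. Both remain until the last round with positive probability. So in every round $t\le n-2$, (A7) is strict with positive probability, and $\mathbb E[p_{t+1}]<\mathbb E[p_t]$. ∎
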